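\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Double scaling asymptotics of Hankel and Toeplitz determinants with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hankel determinants on $[-1,1]$ and Toeplitz determinants of measures which depend on the order of the determinant, and whose singularities have no prescribed form, number or position. For positive measures the only assumption is an $L^p$ bound, $1<p<3$, on the relative oscillation at the scale of the mean eigenvalue spacing. Complex measures are admitted under an additional bound on the phase. We prove that the determinant is asymptotically an explicit Szeg\H{o}-type factor times a product of renormalized Fredholm determinants, one for each microscopic profile of the measure in the bulk or at a hard edge. The statement fails for $p=3$. As applications we obtain uniform hard edge transition asymptotics for a general transition profile, and solve a problem of Bradinoff and Duits on symbols with slowly decaying Fourier coefficients.
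\end{abstract}

\section{Introduction and statement of results}

Let $\nu$ be a finite complex measure on $[-1,1]$, which may depend on $n$. This paper concerns the large-$n$ behavior of the Hankel determinants
\[
H_n(\nu)=\det\Big(\int X^{j+k}d\nu(X)\Big)_{j,k=0}^{n-1}
=\frac1{n!}\int_{[-1,1]^n}\prod_{i<j}(X_i-X_j)^2\prod_{i=1}^n d\nu(X_i),
\]
and of their Toeplitz counterparts. For positive $\nu$, the integral is the partition function of a unitary ensemble with hard edges at $\pm1$. Gap probabilities and moments of characteristic polynomials are ratios of such integrals.

For a fixed weight with finitely many roots and jumps, the asymptotics are given by the Fisher--Hartwig formula; see Widom \cite{W}, Basor \cite{B}, B\"ottcher and Silbermann \cite{BS}, Ehrhardt \cite{E}, and Deift, Its and Krasovsky \cite{DIK}. New functions appear when the singularities move with $n$. A shrinking gap at a hard edge leads to the Painlev\'e III formula of Tracy and Widom \cite{TW}. Zeng, Xu and Zhao \cite{ZXZ} treated the weight
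\begin{equation}\label{pJ}
(1-X^2)^\beta(t^2-X^2)^\alpha h(X),\qquad \beta>-1,\quad \alpha+\beta>-1,\quad t>1,
\end{equation}
with $h$ even, positive and analytic. They showed that the transition $n\to\infty$, $t\to1$ is also governed by a Painlev\'e III $\sigma$-function. For an essential singularity at the hard edge of the Laguerre weight, see \cite{XDZ}.

On the circle, Painlev\'e V functions describe an emerging singularity (Claeys, Its and Krasovsky \cite{CIK}) and two merging ones (Claeys and Krasovsky \cite{CK}); see \cite{FK} for Toeplitz+Hankel determinants. Fahs \cite{F} obtained asymptotics up to a bounded factor for positive symbols with any fixed number of merging Fisher--Hartwig singularities. Root singularities at general Dyson index are treated in \cite{CMNN}.

Less is known outside the Fisher--Hartwig class. Duits and Johansson \cite{DJ} proved a strong Szeg\H{o} theorem for certain varying symbols. Bradinoff and Duits \cite{BD} considered symbols $e^V$ with $\hat V_k=O(1/k)$. They found the determinant up to a bounded factor for small multiples of $V$, provided that the analytic and antianalytic parts of $V$ are bounded.

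Each of the Painlev\'e transitions above was derived by an analysis designed for one family of weights, usually a Riemann--Hilbert analysis with its own local parametrix. Nevertheless the answers have a common shape: a Szeg\H{o}-type factor, multiplied by a function of the rescaled weight near each singular point. We show that this is a general law. It requires no analyticity and no power behavior, and the measure need not be absolutely continuous or satisfy the Szeg\H{o} condition.

\subsection{Statement of results}

We use the microscopic variable $x=N\theta$ on $\T_N=\R/2\pi N\mathbb Z$, and put $\T_\infty=\R$. Objects on $\T_N$ are also regarded as periodic objects on $\R$. We write $\jp x=1+\operatorname{dist}_{\T_N}(x,0)$. For a measure or function $\mu$ on $\T_N$, $N<\infty$, let
\[
\hat\mu_k=\frac1{2\pi N}\int_{\T_N}e^{-ikx/N}d\mu(x),\qquad D_N(\mu)=\det(\hat\mu_{j-k})_{j,k=0}^{N-1}.
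\]
For Hankel determinants we always take $N=2n-1$, and identify $\nu$ with the even measure $\mu$ on $\T_N$ such that
\begin{equation}\label{numu}
\int_{[-1,1]} P(X)\,d\nu(X)=\frac1{2N}\int_{\T_N}P(\cos(x/N))\,d\mu(x)
\end{equation}
for continuous $P$. Thus $w(X)dX$ corresponds to $w(\cos\theta)|\sin\theta|\,dx$, and the hard edges correspond to $x=0$ and $x=\pi N$.

A \emph{datum} on $\T_N$, $N\le\infty$, is a pair $\xi=(U,f)$ consisting of a locally absolutely continuous complex function and a complex Radon measure. It represents the measure
\[
d\mu_\xi=e^{U}(dx+df).
\]
One should think of $e^U$ as an envelope and of $f$ as the fine structure. We call $\xi$ \emph{positive} if $U$ is real and $dx+df\ge0$. Throughout the paper we fix
\begin{equation}\label{pg}
1<p<3,\qquad 0\le\gamma<\min\Big(\frac1p,\ \frac3p-1\Big).
\end{equation}
Put $f^*(x)=|f|([x-1,x+1])$. Let $Y$ be the conjugate function of $\im U$, defined up to a constant by $Y'=\cH(\im U')$, where $\cH$ is the Hilbert transform. The class $\B_N(M)$ consists of the data with
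\begin{gather}
\|\xi\|:=\|U'\|_{L^p(\T_N)}+\|f^*\|_{L^p(\T_N)}\le M,\label{norm}\\
|Y(x)-Y(y)|\le 2\gamma\log\jp{x-y}+M\quad\text{for all }x,y.\label{phase}
\end{gather}
Condition \eqref{phase} is void if $U$ is real. On $\R$ we identify data which differ by a constant in $U$.

Next we define the explicit part of the asymptotics. Let
\[
K^0_N(x,y)=\frac{\sin\frac{x-y}2}{2\pi N\sin\frac{x-y}{2N}},\qquad K^0_\infty(x,y)=\frac{\sin\frac{x-y}2}{\pi(x-y)},\qquad \kappa_N(x)=K_N^0(x,0)^2 .
\]
Let $F$ be convolution with $\kappa_N$ on $\T_N$, and $\Lambda=\frac1{2\pi}-F$. Thus $\Lambda$ multiplies $e^{isx}$ by $\frac1{2\pi}\min(|s|,1)$. We use the bilinear pairing $(P,m)=\int_{\T_N}P\,dm$, identifying a function $m$ with $m\,dx$, and set
\begin{equation}\label{S}
S_N(\xi)=\frac1{2\pi}\int_{\T_N}(U\,dx+df)+\frac12(\Lambda U,U)+(\Lambda U,f)-\frac12(Ff,f).
\end{equation}
For $N=\infty$ this is used only when $U$ and $f$ have compact support. For $N<\infty$,
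\[
S_N(\xi)=N(\hat U_0+\hat f_0)+\frac12\sum_{k\in\mathbb Z}\Big[\min(|k|,N)\,\hat U_k(\hat U_{-k}+2\hat f_{-k})-(N-|k|)_+\hat f_k\hat f_{-k}\Big].
\]

The remaining part is expressed by two functions, which take the place of the Painlev\'e $\tau$-functions. For a kernel $K$ and a measure $m$, write $K^+(x,y)=\frac12(K(x,y)+K(x,-y))$ and
$\det(I+K)_m=\sum_{k\ge0}\frac1{k!}\int\det(K(x_i,x_j))_{i,j=1}^k\,dm^{\otimes k}$.

\begin{prop}\label{P:tau}
There are unique functions $\tau$ on $\bigcup_M\B_\infty(M)$ and $\tau_e$ on its even elements which are $\|\cdot\|$-continuous on each $\B_\infty(M)$ and satisfy
\begin{equation}\label{tau}
\begin{aligned}
\tau(\xi)&=e^{-S_\infty(\xi)}\det(I+K^0_\infty)_{\mu_\xi-dx},\\
\tau_e(\xi)&=e^{-\frac12S_\infty(\xi)-\frac14U(0)}\det(I+K^{0,+}_\infty)_{\mu_\xi-dx}
\end{aligned}
\end{equation}
whenever $U$ and $f$ have compact support. Both are strictly positive on positive data.
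\end{prop}

A formula for general $\xi$ is given in \eqref{tauM} below.

Let $N\to\infty$, possibly along a subsequence. Data $\xi_N=(U_N,f_N)\in\B_N(M)$ \emph{converge locally} to a datum $(U,f)$ on $\R$ if $U_N-U_N(0)\to U-U(0)$ locally uniformly and $f_N\to f$ vaguely. We say that $\xi_N$ has the \emph{profiles} $\xi^j$ at the \emph{centers} $x_N^j\in\T_N$, where $j$ runs over a finite or countable set of positive integers, if
\begin{itemize}
\item[(a)] $\jp{x_N^i-x_N^j}\to\infty$ for $i\ne j$, and $\xi_N(x_N^j+\cdot)\to\xi^j$ locally;
\item[(b)] $\xi_N(y_N+\cdot)\to0$ locally along any subsequence on which $\jp{y_N-x_N^j}\to\infty$ for every $j$.
\end{itemize}
Every sequence $\xi_N\in\B_N(M)$ has a subsequence with this property (Lemma \ref{L:prof}). Hence the next two theorems describe all double scaling limits in the class.

Our first theorem concerns Hankel determinants.

\begin{thm}\label{T:H}
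Let $N=2n-1$, let $\xi_N\in\B_N(M)$ be even, and let $\nu_n$ correspond to $\mu_{\xi_N}$ by \eqref{numu}. Suppose that the profiles of $\xi_N$ are $\xi^+$ at $0$, $\xi^-$ at $\pi N$, and $\xi^j$ and its reflection at $\pm x^j_N$. Then, as $n\to\infty$,
\begin{equation}\label{asH}
H_n(\nu_n)=\frac{\pi^n}{2^{(n-1)^2}}\,e^{\frac12S_N(\xi_N)+\frac14(U_N(0)+U_N(\pi N))}
\Big(\tau_e(\xi^+)\,\tau_e(\xi^-)\prod_j\tau(\xi^j)+o(1)\Big),
\end{equation}
and the product converges absolutely.
\end{thm}

The second theorem gives the Toeplitz case, together with uniform bounds.

\begin{thm}\label{T:T}
If $\xi_N\in\B_N(M)$ has the profiles $\xi^j$, then, as $N\to\infty$,
\begin{equation}\label{asT}
D_N(\mu_{\xi_N})=e^{S_N(\xi_N)}\Big(\prod_j\tau(\xi^j)+o(1)\Big),
\end{equation}
and the product converges absolutely. Moreover, there are $C$ and $N_0$, depending only on $p,\gamma,M$, such that $|D_N(\mu_\xi)e^{-S_N(\xi)}|\le C$ for all $N$ and all $\xi\in\B_N(M)$, and $D_N(\mu_\xi)e^{-S_N(\xi)}\ge 1/C$ if in addition $\xi$ is positive and $N\ge N_0$.
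\end{thm}

\begin{remark}
Let $d(x)$ be the distance to a set with a bounded number of points, placed anywhere on $\T_N$. If $|U'|+f^*\le C/(1+d)$, then $\|\xi\|$ is bounded for every $p>1$. This already includes positive weights whose roots and jumps emerge, merge or approach an edge, as long as the merged singularities remain integrable. It also includes gaps $X>1-s/n^2$ and factors $\exp(-s/(n^2(1-X)))$. Within a bounded distance of the given points, $f$ may be any measure of bounded mass.
\end{remark}

For weights $e^V$ the main term can be written without choosing a decomposition. Put
\[
Q_N(V)=N\hat V_0+\sum_{k\ge1}\min(k,N)\hat V_k\hat V_{-k},\qquad V^\circ(x)=\int_{x-1/2}^{x+1/2}V(y)\,dy .
\]
Profiles of a sequence of functions $V_N$ are defined by (a) and (b), with convergence in $L^1_{\rm loc}$ modulo additive constants.

\begin{cor}\label{C:V}
Let $(V_N^\circ,0)\in\B_N(M)$ and $u_N=V_N-V_N^\circ$. Assume that for every $s<\infty$ the functions $x\mapsto\|u_N\|_{L^s[x-1,x+1]}$ are bounded in $L^p(\T_N)$, and that $\sup_{N,x}\int_{x-1}^{x+1}e^{(1+\delta)\re u_N}<\infty$ for some $\delta>0$. If $V_N$ has the profiles $V^j$, then
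\[
D_N(e^{V_N})=e^{Q_N(V_N)}\Big(\prod_jc(V^j)+o(1)\Big).
\]
In the even case, \eqref{asH} holds with $S_N,U_N,\tau,\tau_e$ replaced by $Q_N,V_N^\circ,c,c_e$. The factors $c$ and $c_e$, defined in \eqref{cdef}, depend only on the profile and are positive for real profiles.
\end{cor}

\begin{remark}
A Fisher--Hartwig singularity has the profile $2\alpha\log|x|-i\pi\beta\operatorname{sgn}x$. By the exact formula for a single singularity \cite{BS}, its factor is
\[
c=e^{-(1+\gamma_E)(\alpha^2-\beta^2)}\,\frac{G(1+\alpha+\beta)G(1+\alpha-\beta)}{G(1+2\alpha)},
\]
where $G$ is the Barnes function and $\gamma_E$ is Euler's constant. For several fixed singularities, \eqref{phase} holds with $\gamma=\max_{i,j}(|\re\beta_j|,|\re(\beta_i-\beta_j)|)$. Taking $p$ close to $1$, we recover the Fisher--Hartwig formula whenever this number is less than $1$.
\end{remark}

\begin{remark}
Theorem \ref{T:T} is false for $p=3$. Take $4\mid N$, $U=0$ and $f=2N^{-1/3}(\cos\frac x4+\cos\frac x2)$. These data have no nonzero profile. The Toeplitz matrix $T$ of $f$ has $\tr T^3=3$ and $\tr T^4\to0$, so $\log D_N-S_N\to1$. The value $\gamma=1$ cannot be reached either: the symbol $\operatorname{sgn}\sin\theta$ has two jumps with $\beta=\pm\frac12$ and nonzero factors $c$, but $D_N=0$ for odd $N$. We do not claim that the whole region \eqref{pg} is optimal.
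\end{remark}

The next corollary is the hard edge transition with a general profile.

\begin{cor}\label{C:edge}
Let $\Phi>0$ be continuously differentiable on $(0,\infty)$, and let $y\Phi'(y)/\Phi(y)$ have finite limits $2a_0>-1$ at $0$ and $2a_\infty>-1$ at $\infty$. Let $\log h(\cos\theta)$ be a real function in the Sobolev space $H^{1/2}$. Put
\[
w(X)=\frac{h(X)}{\sqrt{1-X^2}}\,\Phi\Big(\frac{\sqrt{1-X^2}}\eta\Big),\qquad V(N\theta)=\log\big(w(\cos\theta)|\sin\theta|\big).
\]
Then, as $n\to\infty$, uniformly in $\eta\in(0,\infty)$,
\[
\log H_n(w)=\log\frac{\pi^n}{2^{(n-1)^2}}+\frac12Q_N(V)+\frac{V^\circ(0)+V^\circ(\pi N)}4+2\mathcal F(N\eta)+o(1),
\]
where $\mathcal F(s)=\log c_e(\log\Phi(|\cdot|/s))$. The function $\mathcal F$ is continuous, and its limits at $s=0$ and $s=\infty$ are the values at $a=a_\infty$ and $a=a_0$, respectively, of
\begin{equation}\label{barnes}
\log\frac{G(\frac12)}{G(a+\frac12)}+\frac a2\log(16\pi e)-\frac{a^2}2(1+\gamma_E+\log4).
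\end{equation}
\end{cor}

Up to a constant factor, \eqref{pJ} is the case $\Phi(y)=y^{2\beta+1}(1+y^2)^\alpha$, $\eta^2=t^2-1$. Comparison with \cite[Theorem 1]{ZXZ} expresses this particular $\mathcal F$ through Painlev\'e III.

The last corollary needs only the uniform bounds.

\begin{cor}\label{C:BD}
Let $|\hat V_k|\le a/|k|$ for all $k\ne0$.

(i) If $V$ is real and $a<\frac12$, then $|\log D_N(e^V)-Q_N(V)|\le C(a)$ for all $N$.

(ii) For complex $V$, any $a$, all $N$ and all $m\ge3$, the coefficient of $t^m$ in $\log D_N(e^{tV})$ has modulus at most $(Ca)^m$, where $C$ is an absolute constant.
\end{cor}

The range in (i) is optimal, since $e^V$ need not be integrable when $a=\frac12$. For unbounded symbols, Bradinoff and Duits \cite[Section 2.2]{BD} proved a bound of order $(Cm)^m$ under an additional admissibility condition, and asked whether it can be improved in full generality. Part (ii) answers this question.

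To prove the theorems, we replace $e^U$ by a Bernstein--Szeg\H{o} weight, for which the determinant and the Christoffel--Darboux kernel are known exactly. The rest of the measure contributes a Fredholm determinant. Once $S_N$ is subtracted, all remaining terms are of high enough order in the data to concentrate at the centers. Approximation by Bernstein--Szeg\H{o} weights is classical \cite{Sz}, and profiles are borrowed from concentration-compactness \cite{L,G}. Separating singularities goes back to the localization arguments of \cite{W,B}, and treating their microscopic parts by Fredholm determinants is akin to the decoupling in \cite{BF}. Our method gives no rate of convergence. We do not treat soft edges or recurrence coefficients.

Section \ref{s2} deals with profiles. Section \ref{s3} contains the exact determinant identities. The approximating weight is constructed and analyzed in Section \ref{s4}, and the results are proved in Section \ref{s5}.

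\section{Profiles and additive functionals}\label{s2}

Constants $C$ may depend on $p,\gamma,M$, but not on $N\le\infty$ or on $\xi\in\B_N(M)$. We write $p'=p/(p-1)$. For a continuous function $P$ and a measure $m$, let
\[
P^*(x)=\sup_{|y-x|\le1}|P(y)|,\qquad m^*(x)=|m|([x-1,x+1]).
\]
Both satisfy $\|P^*\|_r\le C_{r,s}\|P^*\|_s$ for $0<s\le r\le\infty$, as sequences do. By H\"older's inequality,
\begin{equation}\label{hold}
|U(x)-U(y)|\le M|x-y|^{1-1/p},\qquad x,y\in\R .
\end{equation}

\begin{lem}\label{L:prof}
Local limits of data in $\B_N(M)$ belong to $\B_\infty(M)$. Every sequence $\xi_N\in\B_N(M)$ has a subsequence which has profiles. For even data, the centers can be taken to be $0$, $\pi N$ and pairs $\pm x_N^j$.
\end{lem}

\begin{proof}
By \eqref{hold} and the boundedness of $f_N^*$, every sequence has a locally convergent subsequence. Along it $U_N'\to U'$ weakly in $L^p_{\rm loc}$, and \eqref{norm} passes to the limit by lower semicontinuity. The Hilbert transform on $\T_N$ of a fixed test function is $O(1/\jp x)$ and converges locally uniformly to its transform on $\R$. Hence $Y_N'\to Y'$ weakly in $L^p_{\rm loc}$, and \eqref{phase} also passes to the limit.

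Let $a_N(x)=f_N^*(x)+\|U_N'\|_{L^p[x-1,x+1]}$. Suppose that $j-1$ centers have been chosen. Let $\delta_j$ be the supremum of $\limsup a_N(y_N)$ over all subsequences and all $y_N$ whose distances to these centers tend to infinity. If $\delta_j=0$, stop. Otherwise pass to a subsequence and choose such a sequence $x_N^j$, with $a_N(x_N^j)\ge\delta_j/2$ and with $\xi_N(x_N^j+\cdot)$ locally convergent. By \eqref{norm}, $\sum\delta_j^p\le C$. Thus $\delta_j\to0$, and a diagonal subsequence satisfies (a) and (b). For even data, start with $0$ and $\pi N$ and add the centers in pairs.
\end{proof}

\begin{lem}\label{L:app}
Let $\xi\in\B_\infty(M)$. There are compactly supported $\xi_k\in\B_\infty(M+1)$ with $\|\xi_k-\xi\|\to0$, such that the periodization of each $\xi_k$ lies in $\B_N(M+2)$ for all large $N$. They are even, or positive, if $\xi$ is.
\end{lem}

\begin{proof}
Normalize $U(0)=Y(0)=0$. Let $\lambda_k$ be the odd function which equals $x$ on $[0,k]$, then decreases to $0$ with slope $-1/k$, and then stays $0$. If $P(0)=0$ and $P'\in L^p$, then $P\circ\lambda_k$ has compact support and
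\[
\|(P\circ\lambda_k)'-P'\|_p\le\|P'\|_{L^p(|x|>k)}+k^{-1/p'}\|P'\|_p\to0 .
\]
Take $f_k=1_{[-k,k]}f$ and $\re U_k=(\re U)\circ\lambda_k$. Since $\lambda_k$ is $1$-Lipschitz, $Y\circ\lambda_k$ satisfies \eqref{phase}. It is the conjugate function of $-\cH(Y\circ\lambda_k)\in W^{1,p}(\R)$, whose derivative tends to $\im U'$ in $L^p$. Let $\im U_k$ be $-\cH(Y\circ\lambda_k)$ times a sufficiently wide smooth even cutoff. The cutoff changes this function and its conjugate by arbitrarily little in $W^{1,p}\subset L^\infty$. So $\xi_k\in\B_\infty(M+1)$ for large $k$.

For fixed $k$, the conjugate functions of $\im U_k$ on $\T_N$ and on $\R$ differ by $O(1/N)$ for $|x|\le3\pi N/2$. Any two points of $\T_N$ have representatives in this interval which realize their distance. This gives \eqref{phase} for the periodization.
\end{proof}

A \emph{local function} is a rule assigning to each $\xi\in\B_N(M)$, $N\le\infty$, a continuous function $P$ on $\T_N$, with the following properties: it commutes with translations, it ignores constants added to $U$, it gives $P=0$ for $\xi=0$, and it turns local convergence of data into locally uniform convergence. A \emph{local measure} is defined in the same way with vague convergence. Either has \emph{order} $\sigma>0$ if $\|P^*\|_{L^{1/\sigma}(\T_N)}\le C$. Order $\sigma$ implies boundedness and every smaller order, and orders add under multiplication. Since $\kappa_N\le C\jp x^{-2}$ and $\kappa_N\to\kappa_\infty$ locally uniformly, $F$ maps local functions and measures of order $\sigma\le1$ to local functions of order $\sigma$.

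A functional $I$ on $\bigcup_{N\le\infty}\B_N(M)$ is \emph{additive} if it is bounded and $I(\xi_N)\to\sum_jI(\xi^j)$, with an absolutely convergent sum, whenever $\xi_N$ has the profiles $\xi^j$.

\begin{lem}\label{L:add}
If $P$ is a local function, $m$ is a local measure, and the sum of their orders exceeds $1$, then $(P,m)$ is additive.
\end{lem}

\begin{proof}
We have $(P,m)=\int a\,dx$, where $a(x)=\int(1-|y-x|)_+P(y)\,dm(y)$ is a bounded local function. Since $|a|\le P^*m^*$, there is $s<1$ with $\int|a|^s\le C$. In particular $\int|a|\le C$. Let $a_N$ and $a^j$ correspond to $\xi_N$ and $\xi^j$. By (a) and Fatou's lemma, $\sum_j\int|a^j|\le C$.

Let $\Omega_{N,L}$ be the union of the arcs of radius $L$ around $x_N^j$, $j\le L$. Given $\delta>0$, there is $L$ such that $|a_N|\le\delta$ off $\Omega_{N,L}$ for all large $N$. Indeed, otherwise a diagonal choice would give points $y_N$ as in (b) with $|a_N(y_N)|>\delta$. For this and every larger $L$, the complement of $\Omega_{N,L}$ contributes at most $C\delta^{1-s}$ to $\int a_N$, whereas $\int_{\Omega_{N,L}}a_N\to\sum_{j\le L}\int_{-L}^La^j$. Let $L\to\infty$ and then $\delta\to0$.
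\end{proof}

\section{Bernstein--Szeg\H{o} weights and determinant identities}\label{s3}

Let $N<\infty$ and $z=e^{ix/N}$. Let $q_\pm$ be polynomials of degree less than $N$, with $q_\pm(0)=1$ and without zeros in $|z|\le1$. Put
\begin{equation}\label{BSw}
W=\hat W_0+W_++W_-,\qquad W_\pm(x)=-\log q_\pm(z^{\pm1}),\qquad \psi(x)=x-i\big(W_+(x)-W_-(x)\big),
\end{equation}
where $\hat W_0$ is any constant, and
\begin{equation}\label{K}
K(x,y)=\frac{\sin\frac12(\psi(x)-\psi(y))}{2\pi N\sin\frac{x-y}{2N}},\qquad
\cG(W)=N\hat W_0+\sum_{k\ge1}k\hat W_k\hat W_{-k}.
\end{equation}
For a complex measure $g$, let $A$ be the operator $Au(x)=\int K(x,y)u(y)\,dg(y)$ on $L^2(|g|)$. If $N$ is even, $K$ is antiperiodic in each variable, and we let $A$ act on antiperiodic functions. If $N$ is odd, $q_+=q_-$ and $g$ is even, let $A^+$ be the restriction of $A$ to even functions. The following identities are classical in substance; compare \cite{Sz,BuD}.

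\begin{lem}\label{L:BS}
Let $d\mu=e^W(dx+dg)$. Then $D_N(\mu)=e^{\cG(W)}\det(I+A)$. If $N=2n-1$, $q_+=q_-$ and $g$ is even, then
\[
H_n(\nu)=\pi^n2^{-(n-1)^2}e^{\frac12\cG(W)+\frac14(W(0)+W(\pi N))}\det(I+A^+).
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $\hat W_0=0$. First let $g=0$. Write $q_+(z)=\prod(1-a_iz)$ and $q_-(z)=\prod(1-b_iz)$. By the formulas of Heine and Weyl, $D_N$ is the Haar average of $\prod_i\det(I-a_iO)^{-1}\det(I-b_iO^{-1})^{-1}$ over $O\in U(N)$. The Cauchy identity \cite[I.4]{M} and the orthogonality of Schur functions give
\[
D_N=\sum_\lambda s_\lambda(a)s_\lambda(b)=\prod_{i,j}(1-a_ib_j)^{-1}=e^{\cG(W)} .
\]
There is no restriction on $\lambda$, because there are fewer than $N$ variables $a_i$.

The Hankel determinant of $(1-X^2)^{-1/2}$ is $\pi^n2^{-(n-1)^2}$. The ratio of $H_n(\nu)$ to it is the average of $\prod_i\det(I-a_iO)^{-1}$ over $SO(2n)$. If $\lambda$ has fewer than $2n$ parts, the average of $s_\lambda(O)$ is $1$ when all parts are even, and $0$ otherwise \cite[VII.3]{M}. By Littlewood's identity \cite[I.5, Example 5]{M}, the ratio equals
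\[
\prod_{i\le j}(1-a_ia_j)^{-1}=\exp\Big(\frac12\sum_{k\ge1}k\hat W_k^2+\sum_{k\ge1}\hat W_{2k}\Big),
\]
and the last sum is $\frac14(W(0)+W(\pi N))$.

For general $g$, consider
\[
\mathcal K(z,\zeta)=\frac{q_+(z)q_-(1/\zeta)-(z/\zeta)^Nq_-(1/z)q_+(\zeta)}{1-z/\zeta},
\]
a polynomial of degree less than $N$ in each of $z$ and $1/\zeta$. For a polynomial $P$ of degree less than $N$ and $|z|<1$,
\[
\oint\frac{\mathcal K(z,\zeta)P(\zeta)}{q_+(\zeta)q_-(1/\zeta)}\frac{d\zeta}{2\pi i\zeta}
=\oint\Big(\frac{q_+(z)P(\zeta)}{q_+(\zeta)}-\frac{z^Nq_-(1/z)P(\zeta)}{\zeta^Nq_-(1/\zeta)}\Big)\frac{d\zeta}{2\pi i(\zeta-z)}=P(z).
\]
Here the integrals are over $|\zeta|=1$, and the second term vanishes on expanding the contour to infinity. Moreover,
\[
2\pi NK(x,y)=e^{\frac12(W(x)+W(y))}e^{-i\frac{N-1}{2N}(x-y)}\mathcal K(e^{ix/N},e^{iy/N}).
\]
Thus $K$ is the reproducing kernel, for the bilinear form $\int u\tilde u\,dx$, of the space of functions $e^{W/2}z^{-(N-1)/2}P(z)$. So $K(x,y)=\sum u_i(x)\tilde u_i(y)$ for dual bases of this space. The ratio $D_N(\mu)/D_N(e^W)$ is the ratio of the Gram determinants for $dx+dg$ and $dx$. It therefore equals $\det(\delta_{ij}+\int\tilde u_iu_j\,dg)=\det(I+A)$. In the Hankel case we use the subspace of even functions. It consists of $e^{W/2}$ times the polynomials in $\cos(x/N)$ of degree less than $n$, and its reproducing kernel is $K^+$.
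\end{proof}

\section{Analysis of the approximating weight}\label{s4}

In this section $M$ is fixed, $N\le\infty$ and $\xi\in\B_N(M)$. We write
\[
e_m(w)=e^w-\sum_{j<m}\frac{w^j}{j!},\qquad \omega(x)=\jp x^{\gamma-1}.
\]

\subsection{Construction}

Fix a real even function $\chi$ on $\R$ with $|\chi(y)|\le Ce^{-|y|^{3/4}}$, such that $\hat\chi(s)=\int\chi(y)e^{-isy}dy$ equals $1$ for $|s|\le\frac12$ and $0$ for $|s|\ge1$. Any even cutoff $\hat\chi$ of Gevrey order less than $\frac43$ will do. Put $\chi_\varepsilon(y)=\varepsilon\chi(\varepsilon y)$, where $0<\varepsilon\le\frac12$. Convolutions with $\chi$ and $\chi_\varepsilon$ are taken over $\R$, and all others over $\T_N$.

For $N<\infty$, split $\chi_\varepsilon*U=\hat U_0+U_++U_-$ into its zero, positive and negative frequencies. Then $U_+'=\Pi*U'$ and $U_-'=\overline\Pi*U'$, where
\[
\Pi(x)=\frac1{2\pi N}\sum_{k>0}\hat\chi\Big(\frac k{\varepsilon N}\Big)e^{ikx/N}.
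\]
For $N=\infty$, define $U_\pm'$ by the same formulas with $\Pi(x)=\frac1{2\pi}\int_0^\infty\hat\chi(s/\varepsilon)e^{isx}ds$. In both cases put
\begin{equation}\label{r}
r_\pm(x)=\int_\R\chi(y)\,e_2\big(U_\pm(x)-U_\pm(x-y)\big)\,dy,\qquad \ell_\pm=\log(1+r_\pm),\qquad \ell=\ell_++\ell_-,
\end{equation}
\begin{equation}\label{phiv}
\varphi=U-\chi_\varepsilon*U+\ell,\qquad v=-i(U_+'-\ell_+'-U_-'+\ell_-'),\qquad dg=(e^\varphi-1)dx+e^\varphi df .
\end{equation}
Let $\psi'=1+v$ and define $K$ by \eqref{K}, with the denominator $\pi(x-y)$ if $N=\infty$.

\begin{lem}\label{L:con}
One can fix $\varepsilon$, depending only on $p$ and $M$, so that $|r_\pm|\le\frac12$ and the following hold.

(i) The functions $\varphi,v$ and the measure $g$ are local of order $1/p$. The functions $\ell_\pm,\ell_\pm'$ are local of order $\min(1,2/p)$.

(ii) If $N<\infty$, then $W=U-\varphi$ is of the form \eqref{BSw}, with the same $\psi$ up to a constant, and $d\mu_\xi=e^W(dx+dg)$.

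(iii) $e^{|\im(\psi(x)-\psi(y))|}\le C\jp{x-y}^{2\gamma}$ and $|K(x,y)|\le C\omega(x-y)$.
\end{lem}

\begin{proof}
Summation by parts gives $|\Pi(x)|\le C\min(\varepsilon,1/|x|)$ for $|x|\le\pi N$. By H\"older's inequality and the theorem of M.~Riesz,
\[
\|U_\pm'\|_\infty\le C\varepsilon^{1/p},\qquad \|U_\pm'\|_p\le C,
\]
with $C$ independent of $\varepsilon$. Hence
\begin{equation}\label{inc}
|U_\pm(x)-U_\pm(x-y)|\le C\min\big(\varepsilon^{1/p}|y|,\ |y|^{1-1/p}\big).
\end{equation}
Since $1-1/p<\frac34$, the integral \eqref{r} converges, and $|r_\pm|\le C\varepsilon^{2/p}\le\frac12$ for small $\varepsilon$. We fix such an $\varepsilon$.

(i) The kernels $\Pi$ converge locally uniformly as $N\to\infty$, and have uniformly small tails in $L^{p'}$. So $U_\pm'$ are local functions. They have order $1/p$ because $U_\pm'=\chi*U_\pm'$. Note that
\[
r_\pm'(x)=\int_\R\chi(y)\,e_1\big(U_\pm(x)-U_\pm(x-y)\big)\big(U'_\pm(x)-U'_\pm(x-y)\big)dy .
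\]
By \eqref{hold}, \eqref{inc} and dominated convergence, $U-\chi_\varepsilon*U$, $r_\pm$ and $r_\pm'$ are local. For $P=U$ or $P=U_\pm$ we have $\|(P-P(\cdot-y))^*\|_s\le C(1+|y|)$ for all $s\ge p$. Minkowski's inequality in $L^p$ shows that $U-\chi_\varepsilon*U$ has order $1/p$. Now take $s=\max(p,2)$, and use $|e_m(w)|\le|w|^me^{|w|}$, \eqref{inc} and Minkowski's inequality in $L^{s/2}$. This shows that $r_\pm$ and $r_\pm'$ have order $2/s$. Since $2/s\ge1/p$, (i) follows.

(ii) Define $q_\pm(z^{\pm1})=(\chi*e^{-U_\pm})(x)$. These are polynomials of degree less than $N$ with $q_\pm(0)=1$. Because $\int\chi=1$ and $\chi*U_\pm=U_\pm$, we have $q_\pm e^{U_\pm}=1+r_\pm$. The left side is an entire function of $z^{\pm1}$. By the maximum principle it differs from $1$ by at most $\frac12$ in the closed unit disc. So $q_\pm$ has no zeros there, and $W_\pm=U_\pm-\ell_\pm$.

(iii) We have $-i(U_+'-U_-')=\chi_\varepsilon*\cH U'$, and $\ell_\pm$ are bounded. Also $Y-\chi_\varepsilon*Y$ is bounded, since $\|Y'\|_p\le C$. Hence $\im(\psi(x)-\psi(y))=Y(x)-Y(y)+O(1)$, and the first bound follows from \eqref{phase}. The second follows from $|\sin w|\le\min(1,|w|)e^{|\im w|}$ and $|\psi'|\le C$.
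\end{proof}

\subsection{Traces}

Let $K_1=K$ and $K_{m+1}(x,y)=\int K(x,t)K_m(t,y)\,dg(t)$. Put
\begin{gather*}
T_m=\int K_m(x,x)\,dg(x),\qquad \tilde T_2=\iint\big(K(x,y)^2-\kappa_N(x-y)\big)\,dg(x)\,dg(y),\\
J_m=\int K_m(x,-x)\,dg(x).
\end{gather*}
We use $T_1$ and $T_2$ only for $N<\infty$, and $J_m$ only for even data with $N$ odd or infinite.

\begin{lem}\label{L:tr}
(i) The functionals $\tilde T_2$ and $T_m$, $m\ge3$, are additive.

(ii) The operator $A$ is bounded on $L^2(|g|)$, and $\|A^2\|_{\rm HS}^2\le C\|g^*\|_p^4$.

(iii) Each $J_m$, $m\ge1$, is bounded. Under the assumptions of Theorem \ref{T:H}, $J_m(\xi_N)\to J_m(\xi^+)+J_m(\xi^-)$.
\end{lem}

\begin{proof}
Let $b=\omega*g^*$, so that $\int\omega(x-y)\,d|g|(y)\le Cb(x)$. Since $\gamma<1/p$, the function $\omega$ is bounded in $L^{p'}$ and has uniformly small tails there. Therefore $\|b\|_\infty\le C\|g^*\|_p$, and
\begin{equation}\label{tail}
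\sup_{N,\xi,x}\int_{\jp{x-y}>L}\omega(x-y)\,d|g|(y)\to0\quad\text{as }L\to\infty .
\end{equation}
In particular $A$ is bounded, by Schur's test. As $1/\omega$ is subadditive,
\[
\omega(x-t)\omega(t-y)\le\omega(x-y)\big(\omega(x-t)+\omega(t-y)\big).
\]
By induction, $|K_m(x,y)|\le C^m\omega(x-y)$ for all $m$, and
\begin{equation}\label{Km}
|K_m(x,y)|\le C^m\omega(x-y)(b(x)+b(y)),\qquad m\ge2 .
\end{equation}
When the data converge locally, $K$ converges locally uniformly. By \eqref{tail} and induction, so does each $K_m$. Hence
\[
P_m(x)=K_m(x,x)\quad(m\ge3),\qquad P_2(x)=\int\big(K(x,y)^2-\kappa_N(x-y)\big)dg(y)
\]
are local functions. By Lemma \ref{L:add}, (i) follows once we show that they have an order greater than $1-1/p$. By \eqref{Km},
\[
P_m^*\le C^mR\quad(m\ge3),\qquad R=b\cdot(\omega^2*g^*)+\omega^2*(bg^*).
\]

Suppose that $p<2$. Both $R$ and $P_2^*$ are at most $C\,\omega^2*g^*$. Choose $r$ with $2-2/p<1/r<\min(1,2-2\gamma)$. Then $\omega^2$ is bounded in $L^r$, and Young's inequality gives the order $1/p+1/r-1>1-1/p$.

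Suppose that $p\ge2$. Then $\gamma<\frac12$, so $\omega^2$ is bounded in $L^1$. By Young's inequality, $b$ has every order below $1/p-\gamma$. Thus $R$ has every order below $2/p-\gamma$, and $2/p-\gamma>1-1/p$ by \eqref{pg}. To treat $P_2$, let $|x-y|\le\pi N$ and $\Delta=\int_y^xv$. Then
\[
\sin^2\frac{x-y+\Delta}2-\sin^2\frac{x-y}2=\sin\frac\Delta2\,\sin\Big(x-y+\frac\Delta2\Big).
\]
If $|x-x_0|\le1$, then $|\Delta|\le C|x-y|\,\mathcal M(x_0)$, where $\mathcal M$ is the Hardy--Littlewood maximal function of $v^*$. It is bounded in $L^p\cap L^\infty$. By Lemma \ref{L:con}(iii), for $0<\delta\le1$,
\[
|K(x,y)^2-\kappa_N(x-y)|\le C\,\omega(x-y)^2\jp{x-y}^\delta\mathcal M(x_0)^\delta .
\]
If $\delta<1-2\gamma$, the kernel $\omega^2\jp\cdot^\delta$ is bounded in $L^1$, so $P_2$ has order $(1+\delta)/p$. This can be taken arbitrarily close to $(2-2\gamma)/p\ge2/p-\gamma>1-1/p$. Thus (i) is proved.

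The estimates of $R$ are homogeneous in $g$, and $R^*\le CR$. So in both cases they give $\|R\|_{p'}\le C\|g^*\|_p^2$. By \eqref{Km}, $\|A^2\|^2_{\rm HS}\le C\|b\|_\infty\int Rg^*dx$, which proves (ii).

Finally, $|K_m(x,-x)|\le C^m(\omega(x)+\omega(x-\pi N))$, where the last term is absent if $N=\infty$. So $J_m$ is bounded. By \eqref{tail}, only bounded neighborhoods of $0$ and $\pi N$ contribute in the limit. Since $N$ is odd, $K_m(\pi N+x,-\pi N-x)=K_m(\pi N+x,\pi N-x)$, and (iii) follows from the convergence of $K_m$ and $g$ at the two centers.
\end{proof}

\subsection{Cancellation of the linear and quadratic terms}

\begin{lem}\label{L:E}
There is an additive functional $E$ such that, for $N<\infty$,
\[
\cG(W)+T_1-\tfrac12T_2=S_N(\xi)+E(\xi).
\]
The functionals $E$ and $T_m$ are invariant under the reflection $x\mapsto-x$.
\end{lem}

\begin{proof}
Let $N<\infty$, and let $|D|$ be the multiplier $|s|$. Then $v=|D|W$. Put $Z=(\frac1{2\pi}|D|-\Lambda)W$. This multiplier vanishes for $|s|\le1$, and $W+\ell=\chi_\varepsilon*U$ has only such frequencies. Therefore
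\begin{equation}\label{Z}
Z=\frac i{2\pi}(\ell_+'-\ell_-')+\Lambda\ell,\qquad \Lambda W=\frac v{2\pi}-Z,
\end{equation}
and $(Z,W)=-(Z,\ell)$. For $N=\infty$ we take \eqref{Z} as the definition of $Z$ and $\Lambda W$. They are local functions of orders $\min(1,2/p)$ and $1/p$, respectively.

Since $K(x,x)=(1+v(x))/2\pi$, we have
\begin{gather*}
\cG(W)=\frac1{2\pi}\int W\,dx+\frac12(\Lambda W+Z,W),\\
T_1=\frac1{2\pi}\int dg+(\Lambda W+Z,g),\qquad T_2=(Fg,g)+\tilde T_2 .
\end{gather*}
Comparing with \eqref{S}, we find
\begin{equation}\label{E1}
\cG(W)+T_1-\tfrac12T_2-S_N(W,g)=(Z,g-\tfrac12\ell)-\tfrac12\tilde T_2 .
\end{equation}
Write $g=f+\varphi+\rho$, where $d\rho=e_2(\varphi)dx+e_1(\varphi)df$ is a local measure of order $2/p$. Expanding \eqref{S} and using $\Lambda+F=\frac1{2\pi}$ gives
\[
S_N(U-\varphi,f+\varphi)=S_N(U,f)-\frac1{2\pi}\Big((\varphi,f)+\frac12(\varphi,\varphi)\Big).
\]
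Adding $\rho$ to the second argument, we obtain
\begin{equation}\label{E2}
\begin{aligned}
S_N(W,g)-S_N(U,f)={}&\frac1{2\pi}\int e_3(\varphi)\,dx+\frac1{2\pi}\int e_2(\varphi)\,df\\
&+\big(\Lambda W-F(f+\varphi+\tfrac12\rho),\,\rho\big).
\end{aligned}
\end{equation}
For all $N\le\infty$, let $E$ be the sum of the right sides of \eqref{E1} and \eqref{E2}. Each term in \eqref{E2} is a pairing of total order $3/p>1$; for the first one, write $e_3(\varphi)=(e_3(\varphi)/\varphi)\cdot\varphi$. The pairing in \eqref{E1} has total order $\min(1,2/p)+1/p>1$. So $E$ is additive by Lemmas \ref{L:add} and \ref{L:tr}. Reflection of $\xi$ interchanges the indices $\pm$ and reflects $\varphi,\ell,v,Z$ and $g$, which gives the last assertion.
\end{proof}

\section{Proof of the theorems}\label{s5}

We first define regularized determinants; see \cite{Si} for the facts on operators used here. Let $N\le\infty$. Since $A^2$ is Hilbert--Schmidt, the nonzero spectrum of $A$ consists of eigenvalues $\lambda_i$, counted with algebraic multiplicity, and $\sum|\lambda_i|^4\le\|A^2\|_{\rm HS}^2$. For $m\ge4$, $A^m$ is a product of two Hilbert--Schmidt operators, so Lidskii's theorem gives $\sum\lambda_i^m=T_m$. For even data, the eigenvalues $\lambda_i^+$ of $A^+$ satisfy $\sum(\lambda_i^+)^m=\frac12(T_m+J_m)$ in the same way. If $N<\infty$, both identities hold for all $m\ge1$.

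Let $\mathcal E(w)=(1+w)e^{-w+w^2/2-w^3/3}$, and define the entire functions
\begin{align*}
d(z;\xi)&=\exp\Big(\frac{z^3}3T_3\Big)\prod_i\mathcal E(z\lambda_i),\\
d^+(z;\xi)&=\exp\Big(\frac z2J_1-\frac{z^2}4J_2+\frac{z^3}6(T_3+J_3)\Big)\prod_i\mathcal E(z\lambda_i^+).
\end{align*}
Near $z=0$,
\begin{equation}\label{logd}
\log d=\sum_{m\ge3}\frac{(-1)^{m-1}}mT_mz^m,\qquad \log d^+=\frac12\log d+\frac12\sum_{m\ge1}\frac{(-1)^{m-1}}mJ_mz^m .
\end{equation}
Since $|\mathcal E(w)-1|\le e^{C|w|^4}-1$, Lemma \ref{L:tr} gives
\begin{equation}\label{dbd}
|d(z;\xi)-1|\le\exp\big(|z|^3|T_3|+C|z|^4\|g^*\|_p^4\big)-1,\qquad |d|+|d^+|\le e^{C(1+|z|^4)} .
\end{equation}
For $\xi\in\B_N(M)$, $N\le\infty$, put
\begin{equation}\label{tauM}
\tau^M(\xi)=e^{E(\xi)}d(1;\xi),\qquad \tau_e^M(\xi)=e^{\frac12E(\xi)-\frac14\varphi(0)}d^+(1;\xi).
\end{equation}
The superscript records that the construction depends on $M$.

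\subsection{Proof of Theorems \ref{T:H} and \ref{T:T}}\label{s51}

We prove the asymptotic formulas with $\tau^M,\tau_e^M$ in place of $\tau,\tau_e$. These functions are identified in Section \ref{s52}, where the lower bound is also proved.

For $N<\infty$ we have $\det(I+A)=e^{T_1-T_2/2}d(1)$ and $\det(I+A^+)=e^{\frac12(T_1-T_2/2)}d^+(1)$. So Lemmas \ref{L:BS}, \ref{L:con} and \ref{L:E} yield the exact formulas
\begin{align}
D_N(\mu_\xi)&=e^{S_N(\xi)}\,e^{E}d(1),\label{exT}\\
H_n(\nu)&=\frac{\pi^n}{2^{(n-1)^2}}\,e^{\frac12S_N(\xi)+\frac14(U(0)+U(\pi N))}\,e^{\frac12E-\frac14(\varphi(0)+\varphi(\pi N))}d^+(1).\label{exH}
\end{align}
The upper bound in Theorem \ref{T:T} follows from \eqref{dbd} and \eqref{exT}.

Let $\xi_N$ have the profiles $\xi^j$, and let $g^j$ be the measure \eqref{phiv} of $\xi^j$. By Fatou's lemma, $\sum_j\|(g^j)^*\|_p^p\le C$. Also $\sum_j|T_3(\xi^j)|<\infty$. By \eqref{dbd}, the product $\prod_jd(z;\xi^j)$ converges absolutely and locally uniformly in $z$. By \eqref{logd} and the additivity of $T_m$, each Taylor coefficient of $d(z;\xi_N)$ at $0$ converges to that of the product. The functions $d(z;\xi_N)$ are locally bounded, so Montel's theorem gives
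\[
d(z;\xi_N)\to\prod_jd(z;\xi^j)\quad\text{for every }z\in\mathbb C .
\]
Taking $z=1$ and using the additivity of $E$, we obtain \eqref{asT} from \eqref{exT}.

In the setting of Theorem \ref{T:H}, additivity and reflection invariance give
\[
\tfrac12T_m(\xi_N)\to\tfrac12T_m(\xi^+)+\tfrac12T_m(\xi^-)+\sum_jT_m(\xi^j),\qquad m\ge3,
\]
and likewise for $E$. Together with Lemma \ref{L:tr}(iii), the same argument shows that
\[
d^+(1;\xi_N)\to d^+(1;\xi^+)\,d^+(1;\xi^-)\prod_jd(1;\xi^j).
\]
Since $\varphi$ is local, $\varphi(0)$ and $\varphi(\pi N)$ tend to the values of $\varphi(0)$ for $\xi^+$ and $\xi^-$. Thus \eqref{exH} gives \eqref{asH}.

\subsection{Proof of Proposition \ref{P:tau} and of the lower bound}\label{s52}

Let $\xi\in\B_\infty(M)$. Suppose that $\xi_k$ is supported in $(-N_k,N_k)$, that $N_k\to\infty$ and $\|\xi_k-\xi\|\to0$, and that the periodization of $\xi_k$ belongs to $\B_{N_k}(M+2)$. Such sequences exist by Lemma \ref{L:app}. The periodizations have the single profile $\xi$ at $0$. By Section \ref{s51},
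\begin{equation}\label{lim}
D_{N_k}(\mu_{\xi_k})\,e^{-S_{N_k}(\xi_k)}\to\tau^{M'}(\xi)\quad\text{for every }M'\ge M+2 .
\end{equation}
So the right side does not depend on $M'$, and we call it $\tau(\xi)$. Define $\tau_e$ in the same way from Hankel determinants, noting that the profile at $\pi N_k$ is $0$ and $\tau_e^{M'}(0)=1$. Applying Section \ref{s51} with $M+2$ in place of $M$ gives \eqref{asH} and \eqref{asT} for these functions.

If $\xi$ has compact support, we take $\xi_k=\xi$, increasing $M$ if necessary. By Lemma \ref{L:BS} with $W=0$, $D_N(\mu_\xi)=\det(I+K_N^0)_{\mu_\xi-dx}$. The Fredholm series converges as $N\to\infty$ by Hadamard's inequality, and $S_N(\xi)\to S_\infty(\xi)$. This proves \eqref{tau} for $\tau$.

Let $\xi^{(k)}\to\xi$ in norm within $\B_\infty(M)$. By \eqref{lim} for $\xi^{(k)}$, we can choose $\xi_k$ and $N_k\ge k$ as above, with $\|\xi_k-\xi^{(k)}\|<1/k$, such that the left side of \eqref{lim} is within $1/k$ of $\tau(\xi^{(k)})$. Then \eqref{lim} for $\xi$ shows that $\tau(\xi^{(k)})\to\tau(\xi)$. So $\tau$ is continuous, and it is unique by Lemma \ref{L:app}. The proofs for $\tau_e$ are identical.

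Now let $\xi$ be positive. Using positive approximations, we see that $\tau(\xi)\ge0$, and that $\tau_e(\xi)\ge0$ if $\xi$ is even. If either vanishes, then by \eqref{tauM} there is a nonzero $u\in L^2(|g|)$ with
\begin{equation}\label{eig}
u(x)=-\int K(x,y)u(y)\,dg(y).
\end{equation}
We use \eqref{eig} to define $u$ on all of $\R$. Here $\varphi,\psi,g$ are real, $dx+dg\ge0$, and $|K(x,y)|\le C/\jp{x-y}$. The reproducing identity $\int K(x,y)K(x,y')\,dx=K(y,y')$ holds for finite $N$, and hence for $N=\infty$ by dominated convergence along the approximations. Therefore
\[
\int|u|^2dx=\iint K(y,y')u(y)\overline{u(y')}\,dg(y)\,dg(y')=-\int|u|^2dg .
\]
Fubini's theorem applies by Schur's test, since $\jp\cdot^{-1}*\jp\cdot^{-1}\in L^{p'}$. Thus $u=0$ almost everywhere with respect to $dx+dg$. This measure has a nonzero absolutely continuous part, because $g^*\in L^p$. So $u$ vanishes on a set of positive Lebesgue measure.

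On the other hand, $u$ is real analytic. Indeed, $U_\pm'$ are bounded and have spectrum in $[-1,1]$, so they extend to entire functions bounded on horizontal strips. By \eqref{r} and \eqref{inc}, $r_\pm$ are analytic and bounded for $|\im x|<1$, and so $|r_\pm|\le\frac34$ in a thinner strip. Hence $\psi'$ is analytic and bounded in some strip. There $K(x,y)$ is analytic in $x$ and is $O(1/\jp{\re x-y})$, so \eqref{eig} defines an analytic function. It follows that $u\equiv0$, a contradiction. This proves Proposition \ref{P:tau}.

If the lower bound in Theorem \ref{T:T} failed, there would be positive $\xi_N\in\B_N(M)$, with $N\to\infty$, such that $D_Ne^{-S_N}\to0$. By Lemma \ref{L:prof} we may assume that they have profiles, and these are positive. An absolutely convergent product of positive numbers is positive, which contradicts \eqref{asT}. This completes the proof of both theorems. \qed

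\subsection{Proof of Corollary \ref{C:V}}

Note that $Q_N(V)=\frac1{2\pi}\int V\,dx+\frac12(\Lambda V,V)$. For any decomposition $V=U+u$, the datum $\xi=(U,e_1(u)dx)$ represents $e^Vdx$. Expanding \eqref{S}, we find
\begin{equation}\label{SQ}
S_N(\xi)-Q_N(V)=\Theta:=\frac1{2\pi}\int e_3(u)\,dx+\big(\Lambda U-F(u+\tfrac12e_2(u)),\,e_2(u)\big).
\end{equation}
Here $\Lambda U=\Lambda W+\Lambda\varphi$ is a local function of order $1/p$. For every $N\le\infty$ it equals $\int\kappa_N(y)(U(x)-U(x-y))\,dy$.

Take $U=V_N^\circ$ and $u=u_N$. Since $|e_m(u)|\le|u|^m(1+e^{\re u})$, H\"older's inequality gives
\[
\int_{x-1}^{x+1}|e_m(u_N)|\,dy\le C\|u_N\|^m_{L^s[x-1,x+1]},\qquad m=1,2,3,\quad s=3(1+\delta)/\delta .
\]
So the measures $e_m(u_N)dx$ satisfy the bound of order $m/p$, and the data $\xi_N$ belong to $\B_N(M')$ for some $M'$. If translates of $V_N$ converge in $L^1_{\rm loc}$ modulo constants, then the translates of $e_m(u_N)$ converge in $L^1_{\rm loc}$, by uniform integrability. Hence the profiles of $\xi_N$ are the data formed from the $V^j$ in the same way.

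The proof of Lemma \ref{L:add} uses only the order bounds and the convergence of the translates in (a) and (b). It therefore applies to both terms of $\Theta$, which have total order $3/p$. Thus $\Theta(V_N)\to\sum_j\Theta(V^j)$. The corollary follows from the two theorems, with
\begin{equation}\label{cdef}
c(V)=e^{\Theta(V)}\tau(\xi),\qquad c_e(V)=e^{\Theta(V)/2}\tau_e(\xi),\qquad \xi=\big(V^\circ,\,e_1(V-V^\circ)dx\big).
\end{equation}
\qed

\subsection{Proof of Corollary \ref{C:edge}}

We apply Corollary \ref{C:V} with $p=2$, $\gamma=0$, to an arbitrary sequence $\eta=\eta_N$ with $N\eta\to s\in[0,\infty]$. Write $V=V_1+V_2$, where $V_1=\log\Phi(|\sin(x/N)|/\eta)$ and $V_2=\log h(\cos(x/N))$. Let $u_i=V_i-V_i^\circ$.

Let $d(x)$ be the distance to $\{0,\pi N\}$. Since $y\Phi'/\Phi$ is bounded, $|V_1'|\le C/d$. Hence $u_1$ and $(V_1^\circ)'$ are $O(1/d)$ for $d\ge1$, and have at most logarithmic singularities for $d\le1$, uniformly in $N$ and $\eta$. There is $0<b<1$ such that $y\Phi'/\Phi\ge-b$ outside a compact subset of $(0,\infty)$. So $\Phi(y)\le C(y'/y)^b\Phi(y')$ for $y\le y'$, and $e^{u_1}\le C(1+d^{-b})$. The profiles of $V_1$ at $0$ and $\pi N$ equal $\log\Phi(|x|/s)$ if $0<s<\infty$. They equal $2a_\infty\log|x|$ if $s=0$, and $2a_0\log|x|$ if $s=\infty$. There are no other profiles.

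For $V_2$, let
\[
m(x)^2=\iint_{[x-2,x+2]^2}\frac{|V_2(y)-V_2(y')|^2}{|y-y'|^2}\,dy\,dy' .
\]
The $H^{1/2}$ seminorm is scale invariant, and only pairs with $|\theta-\theta'|\le4/N$ occur here. Hence $\|m\|_2+\|m\|_\infty\to0$. The BMO norm of $V_2$ on $[x-2,x+2]$ is at most $m(x)$. By the John--Nirenberg inequality, the $L^r[x-1,x+1]$ norms of $u_2$ and $(V_2^\circ)'$ are at most $C_rm(x)$. For every $r$, the integrals $\int_{x-1}^{x+1}e^{r|u_2|}$ are also bounded for large $N$. So $V$ satisfies the hypotheses of Corollary \ref{C:V} and has the same profiles as $V_1$.

Define $\mathcal F(0)$ and $\mathcal F(\infty)$ by means of the limiting profiles. We have shown that $\log H_n(w)$ minus the three explicit terms tends to $2\mathcal F(s)$ whenever $N\eta\to s\in[0,\infty]$, also along subsequences. By a diagonal argument $\mathcal F$ is continuous on the compact interval $[0,\infty]$, and the convergence is uniform.

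It remains to compute $c_e(2a\log|x|)$. We apply Corollary \ref{C:V} to $V=a\log|1-e^{i\theta}|^2$, which has this profile at $0$ and no other nonzero profile. By Selberg's integral (see \cite{KS}), the ratio of the Hankel determinant to $\pi^n2^{-(n-1)^2}$ is
\[
4^{na}\prod_{j=1}^n\frac{\Gamma(n+j-1)\Gamma(j-\frac12+a)}{\Gamma(j-\frac12)\Gamma(n+j-1+a)}
\sim n^{\frac{a^2-a}2}\,2^{a-\frac{a^2}2}(2\pi)^{\frac a2}\frac{G(\frac12)}{G(a+\frac12)} .
\]
Moreover, $Q_N(V)=a^2(\log N+1+\gamma_E)+o(1)$ and $V^\circ(0)+V^\circ(\pi N)=-2a(\log N+1)+o(1)$. These formulas give \eqref{barnes}. \qed

\subsection{Proof of Corollary \ref{C:BD}}

Take $p=2$. Let $U=\sum_{|k|\le N}\hat V_ke^{ikx/N}$ and $u=V-U$. By Parseval's identity, $\|U'\|_2^2\le4\pi a^2$ and $\|u\|_2^2\le4\pi a^2$. The Fourier coefficients of $u$ are majorized by those of
\[
u_0(x)=2a\sum_{k>N}\frac{\cos(kx/N)}k ,
\]
so $\int|u|^{2m}\le\int u_0^{2m}$ for all integers $m\ge1$. Summation by parts gives $|u_0|\le Ca/|x|$ for $1\le|x|\le\pi N$, and $|u_0|\le2a\log(1/|x|)+Ca$ for $|x|\le1$. Thus, for $a<\frac12$,
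\[
\int|e_2(u)|\,dx\le2\int(\cosh|u|-1)\,dx\le2\int(\cosh u_0-1)\,dx\le C(a).
\]
Since $e_1(u)=u+e_2(u)$ and $e_3(u)=e_2(u)-u^2/2$, the datum $\xi=(U,e_1(u)dx)$ has $\|\xi\|\le C(a)$, and $\Theta$ in \eqref{SQ} is bounded by $C(a)$.

If $V$ is real, then $\xi$ is positive, and Theorem \ref{T:T} gives (i), except for the lower bound when $N<N_0$. That case follows from Jensen's inequality $D_N(e^V)\ge e^{N\hat V_0}$.

For complex $V$,
\[
|Y(x)-Y(y)|\le2a\sum_{k=1}^N\frac1k\min\Big(2,\frac{k\jp{x-y}}N\Big)\le4a\log\jp{x-y}+Ca .
\]
So Theorem \ref{T:T} applies to $tV$ for $|t|\le1/(8a)$, with $\gamma=\frac14$ and an absolute constant $M$. In this disc the analytic function $D_N(e^{tV})e^{-Q_N(tV)}$ is bounded by an absolute constant, and it equals $1$ at $t=0$. By the Schwarz lemma it differs from $1$ by at most $\frac12$ for $|t|\le1/(Ca)$. Since $Q_N(tV)$ is quadratic in $t$, Cauchy's estimates for the logarithm give (ii). \qed

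\end{document}
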